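\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\fin}{\hfill\rule{5pt}{5pt}\medskip}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\begin{document}

\begin{center}
{\Large\bf A L\'evy--Khintchine formula for pairs\\[.2cm]
in the second Wiener chaos}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every two-dimensional random vector in the second Wiener
chaos is infinitely divisible, and we compute its L\'evy measure from
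Hein\"avaara's tracial joint spectral measure. This answers a question,
and proves a conjecture, of Basse-O'Connor, Pedersen and Rohde
\cite{BPR}. We then determine all the families of quadratic forms that
are jointly infinitely divisible under every centered Gaussian law:
either they span a space of dimension at most two, or they have a common
linear factor. For a fixed nondegenerate Gaussian law, infinite
divisibility forces each rank locus of the family to be a finite union
of linear subspaces. Consequently, the infinitely divisible triples in
the second chaos form a nowhere dense set.
\end{abstract}

\section{Introduction}

Quadratic functionals of Gaussian processes are among the most common
non-Gaussian objects of probability theory. They include the entries of
Wishart matrices, L\'evy's stochastic area, and limits of degenerate
$U$-statistics (see, for instance, Janson \cite{J}). After centering,
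they form the second Wiener chaos. By the spectral theorem, each element
of this chaos is a sum of independent multiples of centered chi-square
variables. So it is infinitely divisible, and it can be studied as the
value at time one of a pure jump L\'evy process. This argument does not
apply to vectors, because the operators that define the components need
not commute.

The vector problem goes back to L\'evy \cite{L}. He showed that
$(\xi^2,\xi\eta,\eta^2)$ is not infinitely divisible when $\xi$ and
$\eta$ are independent standard Gaussian variables, and he asked when a
vector of Gaussian squares is. Vere-Jones \cite{VJ} proved that two
squares are always jointly infinitely divisible. For any number of
squares, the answer is the criterion of Griffiths \cite{G} and Bapat
\cite{B}, which can fail from dimension three on. Eisenbaum and Kaspi
\cite{EK} interpreted it in terms of Green functions.

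Thus vectors in the second chaos are always infinitely divisible in
dimension one, and not always in dimension three. Dimension two has
remained open. Let $(X_1,\ldots,X_N)$ be a centered Gaussian vector.
Shanbhag \cite{Sh} proved that $(X_1^2,X_2^2+\cdots+X_N^2)$ is
infinitely divisible, and he reduced the question for two entries of a
Wishart matrix to the vector $(X_1X_2,X_3X_4)$. Basse-O'Connor, Pedersen
and Rohde \cite{BPR} stated the general problem. For pairs of sums of
squares they gave a criterion in terms of infinitely many trace
inequalities, together with some sufficient conditions, and they
conjectured that
\[
(X_1^2+X_2^2,\;X_3^2+X_4^2)
\]
is infinitely divisible for every covariance matrix. Their method does
not cover indefinite forms.

Our first aim is to show that \emph{every} pair in the second Wiener
chaos is infinitely divisible, with no restriction on signs or ranks
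(Theorem \ref{T:pairs}). The positivity behind this fact comes from
matrix analysis. Hein\"avaara \cite{H} attached to any two Hermitian
matrices a positive measure on the plane, and so extended Stahl's
solution \cite{St} of the Bessis--Moussa--Villani conjecture. We show
that a random dilation of this measure, by a gamma variable of shape
two, gives the L\'evy measure of the corresponding pair of quadratic
forms. Then we pass to Hilbert--Schmidt operators. Once the connection
is made the deduction is short, and its deep ingredient is the theorem
of \cite{H}.

Our second aim is to describe what happens with more components. Here
the tool is an inequality for ranks, obtained from the behavior of the
characteristic function at infinity. It implies that, for an infinitely
divisible family of quadratic forms, the linear combinations of rank at
most $r$ fill a finite union of linear subspaces (Theorem
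\ref{T:flat}). In particular, positive definite forms can be jointly
infinitely divisible only if they are simultaneously diagonalizable by
congruence. Finally, we classify the families that are infinitely
divisible for every covariance matrix (Theorem \ref{T:all}). This
settles the question of Wishart marginals for any number of entries. We
do not obtain a necessary and sufficient condition for three or more
arbitrary forms under one fixed covariance.

Section \ref{S:prel} contains the notation and the auxiliary results.
Pairs are treated in Section \ref{S:pairs}, and larger families in
Section \ref{S:more}.

\section{Preliminaries}\label{S:prel}

We first recall the standard facts that we need on double integrals and
on infinitely divisible laws. Then we state Hein\"avaara's theorem and
prove two algebraic lemmas. Given matrices or operators
$A_1,\ldots,A_k$ and $t\in\R^k$, we always write
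\[
A(t)=t_1A_1+\cdots+t_kA_k,
\]
and similarly for other letters.

\subsection{Double Wiener--It\^o integrals}

The material in this subsection can be found in \cite[Chapter 6]{J}.
Let $W$ be an isonormal Gaussian process on a real separable Hilbert
space $\mathfrak H$. Let $A$ be a symmetric Hilbert--Schmidt operator on
$\mathfrak H$, with eigenvalues $\lambda_n$ and orthonormal eigenvectors
$e_n$. Its double integral is
\[
I_2(A)=\sum_n\lambda_n\bigl(W(e_n)^2-1\bigr).
\]
The map $I_2$ is linear, $E[I_2(A)^2]=2\tr A^2$, and the range of $I_2$
is the second Wiener chaos $\mathcal H_2$. If
$F=(I_2(A_1),\ldots,I_2(A_k))$, then
\begin{equation}\label{eq:cf}
E\,e^{i\ip tF}=\exp\Bigl(\frac12\tr g\bigl(2A(t)\bigr)\Bigr),
\qquad g(\lambda)=-\log(1-i\lambda)-i\lambda .
\end{equation}

Now let $X$ be a centered Gaussian vector in $\R^N$ with covariance
$\Sigma$. We call $X$ nondegenerate if $\Sigma$ is invertible. Consider
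$Q=(Q_1,\ldots,Q_k)$, where $Q_j(x)=\ip{B_jx}{x}$ and the $B_j$ are real
symmetric matrices. Then $Q(X)-E\,Q(X)$ has the characteristic function
(\ref{eq:cf}), with $A_j=\Sigma^{1/2}B_j\Sigma^{1/2}$.

\subsection{Infinitely divisible laws}

A law on $\R^k$ is infinitely divisible if and only if its
characteristic function has the L\'evy--Khintchine form
\begin{equation}\label{eq:LK}
\exp\Bigl(i\ip t\gamma-\frac12\ip{\Gamma t}{t}
+\int\bigl(e^{i\ip tw}-1-i\ip tw1_{\{|w|\le1\}}\bigr)\nu(dw)\Bigr).
\end{equation}
Here $\Gamma$ is positive semidefinite, and $\nu$ is a positive measure
on $\R^k\setminus\{0\}$ that integrates $|w|^2\wedge1$. Infinite
divisibility is preserved by affine maps and by weak limits (see Sato
\cite[Chapter 2]{Sa}).

The next lemma is the source of all our negative results.

\begin{lemma}\label{L:rank}
Assume that $X$ is nondegenerate and that $Q(X)$ is infinitely
divisible. Let $t^1,\ldots,t^n\in\R^k$, and let $c_1,\ldots,c_n$ be real
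numbers with sum zero. Then
\begin{equation}\label{eq:rank}
\sum_{p,q=1}^n c_pc_q\,\rk B(t^p-t^q)\le0 .
\end{equation}
\end{lemma}
\pf Set $\Phi(t)=-\log|E\,e^{i\ip t{Q(X)}}|$. From (\ref{eq:LK}),
\[
\Phi(t)=\frac12\ip{\Gamma t}t+\int\bigl(1-\cos\ip tw\bigr)\nu(dw).
\]
Hence, with $u=\sum_pc_pt^p$,
\begin{equation}\label{eq:neg}
\sum_{p,q}c_pc_q\Phi(t^p-t^q)
=-\ip{\Gamma u}u-\int\Bigl|\sum_pc_pe^{i\ip{t^p}w}\Bigr|^2\nu(dw)\le0 .
\end{equation}
On the other hand, (\ref{eq:cf}) gives
$\Phi(t)=\frac14\log\det(I+4A(t)^2)$. Therefore
\[
\lim_{R\to\infty}\frac{\Phi(Rt)}{\log R}
=\frac12\rk A(t)=\frac12\rk B(t).
\]
It remains to apply (\ref{eq:neg}) to the points $Rt^p$, divide by
$\log R$, and let $R\to\infty$. \fin

\subsection{The tracial joint spectral measure}

Let $\mathcal C$ be the class of Borel functions $f:\R\to\mathbb C$
such that $|f(x)|\le Kx^2$ for some constant $K$. For
$f\in\mathcal C$, define
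\[
(Hf)(\lambda)=\int_0^1\frac{1-s}{s}\,f(\lambda s)\,ds .
\]
We use the main theorem of \cite{H} in the following form. It is stated
there for Hermitian matrices and for a larger class of functions.

\begin{theorem}[Hein\"avaara]\label{T:H}
Let $A_1,A_2$ be real symmetric matrices of the same size. There is a
positive measure $\mu$ on $\R^2\setminus\{0\}$ such that
\begin{equation}\label{eq:H}
\tr\,(Hf)\bigl(A(t)\bigr)=\int f\bigl(\ip tz\bigr)\,\mu(dz),
\qquad f\in\mathcal C,\ t\in\R^2 .
\end{equation}
\end{theorem}

The measure $\mu$ is called the tracial joint spectral measure of
$(A_1,A_2)$. To apply (\ref{eq:H}) to (\ref{eq:cf}) we must solve
$Hf=g$. The point is that the solution is again a L\'evy exponent.

\begin{lemma}\label{L:gamma}
The function
\[
f_0(x)=\int_0^\infty\bigl(e^{ivx}-1-ivx\bigr)\,v\,e^{-v}\,dv
\]
is continuous, satisfies $|f_0(x)|\le3x^2$, and $Hf_0=g$.
\end{lemma}
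\pf The bound $|e^{iy}-1-iy|\le y^2/2$ gives the first two assertions,
and it justifies Fubini's theorem below. For fixed $v$, substitute
$u=sv$. We obtain
\begin{align*}
(Hf_0)(\lambda)
&=\int_0^\infty\int_0^v\bigl(e^{iu\lambda}-1-iu\lambda\bigr)
\frac{v-u}{u}\,e^{-v}\,du\,dv\\
&=\int_0^\infty\bigl(e^{iu\lambda}-1-iu\lambda\bigr)\frac{e^{-u}}u\,du .
\end{align*}
The last expression vanishes at $\lambda=0$, and its derivative is
$i(1-i\lambda)^{-1}-i=g'(\lambda)$. \fin

\subsection{Two algebraic lemmas}

The first lemma is a version of a theorem of Motzkin and Taussky
\cite{MT}. We include the classical argument with spectral projections
(compare Kato \cite[Chapter II]{K}).

\begin{lemma}\label{L:MT}
Let $C,D$ be real symmetric matrices, and let
$\lambda_1,\ldots,\lambda_q$ be distinct real affine functions on $\R$.
Assume that, for each $s\in\R$, all the eigenvalues of $C+sD$ belong to
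$\{\lambda_1(s),\ldots,\lambda_q(s)\}$. Then $CD=DC$.
\end{lemma}
\pf Outside a finite set of values of $s$, the numbers $\lambda_j(s)$
are distinct. For such $s$,
\[
P_j(s)=\prod_{l\ne j}\frac{C+sD-\lambda_l(s)I}{\lambda_j(s)-\lambda_l(s)}
\]
is the orthogonal projection onto the kernel of $C+sD-\lambda_j(s)I$.
So the entries of $P_j$ are rational functions that are bounded on the
real line and whose only possible poles are real. They are therefore
constant. Thus $C+sD=\sum_j\lambda_j(s)P_j$, with fixed and mutually
orthogonal projections $P_j$, and the result follows. \fin

The second lemma describes the quadratic maps that send projective
lines into projective lines. It is in the spirit of the fundamental
theorem of projective geometry. For $Q=(Q_1,\ldots,Q_k)$ as above, put
\[
\beta(x,y)=\bigl(\ip{B_1x}y,\ldots,\ip{B_kx}y\bigr).
\]

\begin{lemma}\label{L:lines}
Assume that:
\begin{itemize}
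\item[i)] $k\ge3$ and $Q_1,\ldots,Q_k$ are linearly independent.
\item[ii)] For all $x,y\in\R^N$, the vectors $Q(x)$, $\beta(x,y)$ and
$Q(y)$ are linearly dependent.
\end{itemize}
Then there is a nonzero real linear form that divides every $Q_j$.
\end{lemma}
\pf By i), the values of $Q$ span $\R^k$. We claim that there is $e$
such that $Q(e)\neq0$ and the range of $\beta(e,\cdot)$ is not contained
in $\R Q(e)$. Otherwise $Q/|Q|$ would have derivative zero on
$\{Q\ne0\}$. The polynomial map $Q$ would then send some ball, and hence
all of $\R^N$, into a line.

Fix such an $e$, let $\pi:\R^k\to\R^k/\R Q(e)$ be the quotient map, and
set
\[
b(y)=\pi\beta(e,y),\qquad q(y)=\pi Q(y).
\]
The linear map $b$ is not zero, and $b(e)=0$. By ii), $b(y)$ and $q(y)$
are linearly dependent for every $y$. If $b$ had rank one, then $q(y)$
would belong to the range of $b$ for all $y\notin\ker b$, and so for all
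$y$. This is impossible, since the values of $q$ span a space of
dimension $k-1\ge2$. Hence $b$ has rank at least two.

Choose coordinates in the quotient so that the components $b_1,b_2$ are
independent linear forms. We have the polynomial identities
$b_1q_j=b_jq_1$. The case $j=2$ shows that $q_1=\ell\,b_1$ for some
linear form $\ell$, and then $q=\ell\,b$. By polarization,
\begin{equation}\label{eq:pol}
2\pi\beta(x,y)=\ell(x)b(y)+\ell(y)b(x).
\end{equation}
Taking $x=e$ gives $\ell(e)=2$. Thus $\R^N=\R e\oplus\ker\ell$, and $b$
does not vanish identically on $\ker\ell$.

Suppose that $Q$ does not vanish identically on $\ker\ell$ either. Then
there is $x\in\ker\ell$ with $Q(x)\ne0$ and $b(x)\ne0$. Since $q(x)=0$,
the vector $Q(x)$ spans $\ker\pi$. So ii) and (\ref{eq:pol}) imply that
$\ell(y)b(x)$ and $\ell(y)b(y)$ are linearly dependent for every $y$.
It follows that $b(y)\in\R\,b(x)$ whenever $\ell(y)\neq 0$, and so $b$
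has rank one. This is a contradiction. Consequently every $Q_j$ vanishes
on $\ker\ell$, that is, it is divisible by $\ell$. \fin

\section{The L\'evy--Khintchine formula}\label{S:pairs}

In this section $A_1$ and $A_2$ are arbitrary symmetric
Hilbert--Schmidt operators on $\mathfrak H$, and
$F=(I_2(A_1),I_2(A_2))$.

\begin{theorem}\label{T:pairs}
The vector $F$ is infinitely divisible. More precisely, there is a
positive measure $\mu$ on $\R^2\setminus\{0\}$, with bounded support and
$\int|z|^2\mu(dz)<\infty$, such that
\begin{equation}\label{eq:main}
E\,e^{i\ip tF}
=\exp\int\bigl(e^{i\ip tw}-1-i\ip tw\bigr)\,\nu(dw),\qquad t\in\R^2,
\end{equation}
where, for Borel sets $U\subset\R^2\setminus\{0\}$,
\begin{equation}\label{eq:nu}
\nu(U)=\frac12\int\int_0^\infty1_U(2vz)\,v\,e^{-v}\,dv\,\mu(dz).
\end{equation}
If $\mathfrak H$ has finite dimension, we can take for $\mu$ the tracial
joint spectral measure of $(A_1,A_2)$. If $A_1$ and $A_2$ are positive
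semidefinite, then $\nu$ is concentrated on $[0,\infty)^2$.
\end{theorem}

\noindent\textbf{Remark.} In particular, $(Q_1(X),Q_2(X))$ is infinitely
divisible for any two quadratic forms and any centered Gaussian vector
$X$. This includes $(X_1^2+X_2^2,X_3^2+X_4^2)$, which is the conjecture
in \cite{BPR}, and Shanbhag's vector $(X_1X_2,X_3X_4)$.

\medskip
\pf If $\int|z|^2d\mu<\infty$ and $\nu$ is given by (\ref{eq:nu}), then
$\int|w|^2d\nu=12\int|z|^2d\mu$. So $\nu$ is a L\'evy measure, and
(\ref{eq:main}) is of the form (\ref{eq:LK}) with $\Gamma=0$. By the
definition of $f_0$, equality (\ref{eq:main}) is the same as
\begin{equation}\label{eq:goal}
E\,e^{i\ip tF}
=\exp\Bigl(\frac12\int f_0\bigl(2\ip tz\bigr)\mu(dz)\Bigr).
\end{equation}
We construct a measure that satisfies (\ref{eq:goal}) in four steps.

\step1 Suppose that $\mathfrak H$ has finite dimension, and let $\mu$ be
the measure in Theorem \ref{T:H}. The transform $H$ sends $x^2$ to
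$\lambda^2/6$. Hence
\begin{equation}\label{eq:mass}
\int|z|^2\mu(dz)=\frac16\bigl(\tr A_1^2+\tr A_2^2\bigr).
\end{equation}
By Lemma \ref{L:gamma} and (\ref{eq:H}),
\[
\tr g\bigl(2A(t)\bigr)=\tr\,(Hf_0)\bigl(A(2t)\bigr)
=\int f_0\bigl(2\ip tz\bigr)\mu(dz),
\]
and (\ref{eq:goal}) follows from (\ref{eq:cf}).

Next let $J_j$ be a closed interval that contains $0$ and the spectrum
of $A_j$. For $f(x)=x^21_{\R\setminus J_j}(x)$, the function $Hf$
vanishes on $J_j$. Applying (\ref{eq:H}) with $t$ equal to the $j$-th
coordinate vector, we see that $\mu$ is concentrated on $J_1\times J_2$.

\step2 In the general case, let $P_n$ be the projection onto the span of
the first $n$ vectors of an orthonormal basis. Set
\[
A_j^{(n)}=P_nA_jP_n,\qquad
F^{(n)}=\bigl(I_2(A_1^{(n)}),I_2(A_2^{(n)})\bigr).
\]
Then $F^{(n)}\to F$ in $L^2(\Omega)$. Let $\mu_n$ be the measure that
Step 1 gives for $F^{(n)}$, and put $m_n(dz)=|z|^2\mu_n(dz)$.

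Let $J_j$ be the convex hull of $0$ and the spectrum of $A_j$. This
interval contains the spectrum of each $A_j^{(n)}$. So all the $m_n$ are
concentrated on the compact set $J_1\times J_2$, and their masses are
bounded by (\ref{eq:mass}). Along a subsequence, they converge weakly to
a finite measure $m$ on $J_1\times J_2$.

\step3 We show that $m(\{0\})=0$. For $\varepsilon>0$, let
$f_\varepsilon(x)=x^2\wedge\varepsilon^2$ and
$h_\varepsilon=Hf_\varepsilon$. The function $h_\varepsilon$ is even and
nondecreasing on $[0,\infty)$. Moreover
$0\le h_\varepsilon(\lambda)\le\lambda^2/6$, and
$h_\varepsilon(\lambda)\to0$ as $\varepsilon\downarrow0$. The singular
values of $A_j^{(n)}$, in decreasing order, are bounded by those of
$A_j$. Thus (\ref{eq:H}) yields
\[
m_n(\{|z|<\varepsilon\})
\le\sum_{j=1}^2\int f_\varepsilon(z_j)\,\mu_n(dz)
=\sum_{j=1}^2\tr h_\varepsilon\bigl(A_j^{(n)}\bigr)
\le\sum_{j=1}^2\tr h_\varepsilon(A_j).
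\]
Since the ball is open, the same bound holds for $m$. The right-hand
side tends to zero with $\varepsilon$, by dominated convergence, because
$\tr A_j^2<\infty$.

\step4 Define $\mu(dz)=|z|^{-2}m(dz)$ on $\R^2\setminus\{0\}$. For fixed
$t$, the function $z\mapsto|z|^{-2}f_0(2\ip tz)$ is bounded and
continuous away from the origin. By Step 3, along our subsequence,
\[
\int f_0\bigl(2\ip tz\bigr)\mu_n(dz)\longrightarrow
\int f_0\bigl(2\ip tz\bigr)\mu(dz).
\]
So (\ref{eq:goal}) passes from $F^{(n)}$ to $F$. Finally, if both
operators are positive semidefinite, then
$J_1\times J_2\subset[0,\infty)^2$, and the last assertion follows from
(\ref{eq:nu}). \fin

\noindent\textbf{Remarks}
\begin{itemize}
\item[i)] By (\ref{eq:main}), $F$ has the law of $Y_1$, where
\[
Y_s=\int_{(0,s]\times\R^2}w\,\widetilde M(dr,dw)
\]
and $\widetilde M$ is a compensated Poisson measure with intensity
$dr\,\nu(dw)$. Thus any pair of Gaussian quadratic forms has a version
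with an arbitrary real number $s>0$ of degrees of freedom.

\item[ii)] An input as strong as Stahl's theorem cannot be avoided.
Indeed, let $A_1,A_2$ be positive semidefinite matrices, and suppose
only that $F$ is infinitely divisible. Its components are bounded below,
so it has no Gaussian part and its L\'evy measure lives on
$[0,\infty)^2$. Comparing cumulants of order $n\ge2$, we get
\[
2^{n-1}(n-1)!\,\tr\,(A_1+sA_2)^n=\int(w_1+sw_2)^n\,\nu(dw).
\]
Hence this polynomial in $s$ has nonnegative coefficients. The same
follows for Hermitian matrices, by regarding $\mathbb C^N$ as $\R^{2N}$.
This is the form given by Lieb and Seiringer \cite{LS} to the
Bessis--Moussa--Villani conjecture.
\end{itemize}

The theorem also gives a correlation inequality. For indicators of
quadrants it reduces to the Gaussian correlation inequality for two
ellipsoids, proved by Schechtman, Schlumprecht and Zinn \cite{SSZ}.

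\begin{corollary}
If $A_1$ and $A_2$ are positive semidefinite, then $F$ is associated.
That is, $\operatorname{Cov}(\varphi(F),\psi(F))\ge0$ for all bounded
Borel functions $\varphi,\psi$ that are nondecreasing in each variable.
\end{corollary}
\pf Resnick \cite{R} proved that an infinitely divisible vector is
associated if it has no Gaussian part and its L\'evy measure is
concentrated on the nonnegative orthant. Theorem \ref{T:pairs} gives
these hypotheses. \fin

\section{Three or more components}\label{S:more}

We return to $Q=(Q_1,\ldots,Q_k)$, with $Q_j(x)=\ip{B_jx}x$ on $\R^N$.
In the next proof we use the Zariski topology of a real vector space.
Recall that a closed set has finitely many maximal irreducible subsets
(its components). Recall also that products and polynomial images of
irreducible sets are irreducible.

\begin{theorem}\label{T:flat}
Assume that $Q(X)$ is infinitely divisible for some nondegenerate
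centered Gaussian vector $X$. Then, for every integer $r\ge0$, the set
\[
Z_r=\{t\in\R^k:\rk B(t)\le r\}
\]
is a finite union of linear subspaces.
\end{theorem}
\pf Let $L\subset\R^k$ be a linear subspace, and let $\rho$ be the
largest rank of $B(t)$ for $t\in L$. Suppose that $\rho\ge1$, and set
\[
d(t)=\rho-\rk B(t),\qquad Z=\{t\in L:d(t)\ge1\}.
\]
The set $Z$ is a proper algebraic subset of $L$, and it is stable under
multiplication by real scalars.

\step1 Let $t^1,\ldots,t^m\in Z$ be such that $t^p-t^q\notin Z$ for
$p\ne q$. We claim that $m\le\rho^2$.

Put $t^0=0$. Finitely many translates of $Z$ cannot cover $L$. So, for
any $n$, we can choose successively $u^1,\ldots,u^n\in L$ such that no
difference $u^l-t^p$, and no difference $u^l-u^{l'}$ with $l\ne l'$,
belongs to $Z$. Give weight $-m/\rho$ to $t^0$, weight $1$ to each of
$t^1,\ldots,t^m$, and weight $-a/n$ to each $u^l$, where $a=m-m/\rho$.
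These weights have sum zero. Thus Lemma \ref{L:rank} says that the sum
in (\ref{eq:rank}) becomes nonnegative when the rank is replaced by $d$.
In that sum only the diagonal terms and the pairs $\{t^0,t^p\}$
contribute. Since $d(0)=\rho$ and $d(t^p)\ge1$, we obtain
\[
0\le\rho\Bigl(\frac{m^2}{\rho^2}+m+\frac{a^2}n\Bigr)
-\frac{2m}\rho\sum_{p=1}^md(t^p)
\le m\rho-\frac{m^2}\rho+\frac{\rho a^2}n .
\]
The claim follows by letting $n\to\infty$.

\step2 We prove that each component $V$ of $Z$ is a linear subspace.

The set $\R V$ is an irreducible subset of $Z$ that contains $V$. By
maximality, $\R V=V$, and in particular $0\in V$. Suppose that $V-V$ is
not contained in $Z$, and take $m>\rho^2$. For $p\ne q$, the set
\[
\{(t^1,\ldots,t^m)\in V^m:t^p-t^q\in Z\}
\]
is then a proper closed subset of $V^m$. As $V^m$ is irreducible, these
sets do not cover it, and this contradicts Step 1. Therefore $V-V$ is an
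irreducible subset of $Z$ that contains $V$. By maximality again,
$V-V=V$. So $V$ is a linear subspace.

\step3 We show, by induction on $\dim L$, that $Z_r\cap L$ is a finite
union of subspaces. If $\rho\le r$, this set is $L$. Otherwise it is
contained in $Z$. By Step 2, $Z$ is a finite union of proper subspaces
of $L$, and the induction hypothesis applies to each of them. The choice
$L=\R^k$ finishes the proof. \fin

\noindent\textbf{Remark.} For $(\xi^2,2\xi\eta,\eta^2)$, the set $Z_1$
is the cone $t_1t_3=t_2^2$. So we recover L\'evy's example.

\medskip
For definite families, the theorem tells us exactly when a suitable
covariance exists.

\begin{corollary}\label{C:diag}
Assume that $B(e)$ is positive definite for some $e\in\R^k$. Then the
following statements are equivalent:
\begin{itemize}
\item[i)] $Q(X)$ is infinitely divisible for some nondegenerate centered
Gaussian vector $X$.
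\item[ii)] There is an invertible real matrix $S$ such that all the
matrices $S^{\top}B_jS$ are diagonal.
\end{itemize}
\end{corollary}
\pf Suppose that ii) holds, and take $X=S\xi$ with $\xi$ standard
Gaussian. Then $Q(X)$ is a linear image of
$(\xi_1^2,\ldots,\xi_N^2)$, whose components are independent and
infinitely divisible.

Conversely, suppose that i) holds, and set
$C(t)=B(e)^{-1/2}B(t)B(e)^{-1/2}$. By Theorem \ref{T:flat}, $Z_{N-1}$ is
a finite union of subspaces $L_j$, and none of them contains $e$. Choose
linear forms $\ell_j$ that vanish on $L_j$ and satisfy $\ell_j(e)=1$. If
$\lambda$ is an eigenvalue of $C(t)$, then $t-\lambda e\in Z_{N-1}$.
Hence $\lambda=\ell_j(t)$ for some $j$. Lemma \ref{L:MT} now shows that
the symmetric matrices $C(t)$ commute with each other. So one orthogonal
matrix $O$ diagonalizes all of them, and $S=B(e)^{-1/2}O$ satisfies ii).
\fin

\noindent\textbf{Remark.} The corollary applies to any positive
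semidefinite forms, after removing their common kernel. For forms of
rank one, it says that pairwise nonproportional centered Gaussian
variables with jointly infinitely divisible squares are linearly
independent. This special case is contained in Zhao
\cite[Section 13]{Z}.

\medskip
The following result should be compared with Theorem \ref{T:pairs}.

\begin{corollary}\label{C:dense}
Let $\mathfrak H$ have infinite dimension, and let $k\ge3$. Then the
infinitely divisible vectors form a closed and nowhere dense subset of
$(\mathcal H_2)^k$, for the $L^2(\Omega)$ norm.
\end{corollary}
\pf The set is closed because infinite divisibility is preserved by weak
limits. By projecting on three components, it is enough to show that the
complement is dense when $k=3$. Fix an orthonormal basis of
$\mathfrak H$. The triples of symmetric $N\times N$ matrices, with
$N\ge3$ odd, are dense. So we may work with one such $N$.

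Suppose that the triple $(A_1,A_2,A_3)$ gives an infinitely divisible
vector, and that $p(t)=\det A(t)$ is not the zero polynomial. By Theorem
\ref{T:flat}, the real zero set of $p$ is a finite union of proper
subspaces of $\R^3$. Its complement is disconnected, because
$p(-t)=-p(t)$. Hence one of these subspaces is a plane, and $p$ has a
linear factor.

The ternary forms of degree $N$ with a complex linear factor, together
with zero, form an algebraic set. Indeed, this set is the cone over the
image of a product of two projective spaces under multiplication. So the
infinitely divisible triples lie in an algebraic set, and it remains to
find one triple outside it. Let $A(t)$ be the direct sum of
\[
\begin{pmatrix}t_1&t_2&t_3\\ t_2&t_3&0\\ t_3&0&t_1\end{pmatrix}
\quad\mbox{and $\frac{N-3}2$ copies of}\quad
\begin{pmatrix}t_1&t_2\\ t_2&t_3\end{pmatrix}.
\]
The determinants of the blocks are $t_3(t_1^2-t_3^2)-t_1t_2^2$ and
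$t_1t_3-t_2^2$. As polynomials in $t_2$ over $\mathbb C[t_1,t_3]$, both
are primitive and satisfy Eisenstein's criterion at the prime $t_3$.
Thus they are irreducible, and $\det A(t)$ has no linear factor. \fin

We can now give the classification announced in the introduction.

\begin{theorem}\label{T:all}
Let $Q_1,\ldots,Q_k$ be real quadratic forms on $\R^N$. The following
statements are equivalent:
\begin{itemize}
\item[i)] $Q(X)$ is infinitely divisible for every centered Gaussian
vector $X$.
\item[ii)] $Q(X)$ is infinitely divisible for every nondegenerate
centered Gaussian vector $X$.
\item[iii)] Either $Q_1,\ldots,Q_k$ span a space of dimension at most
two, or they have a common real linear factor.
\end{itemize}
\end{theorem}
\pf Statements i) and ii) are equivalent, since every centered Gaussian
law is a weak limit of nondegenerate ones. All three statements depend
only on the span of the forms, so we may assume that the forms are
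linearly independent.

Suppose that i) holds and $k\ge3$. Given $x,y\in\R^N$, take
$X=\xi x+\eta y$, with $\xi,\eta$ independent standard Gaussian
variables. Then
\[
Q(X)=\xi^2Q(x)+2\xi\eta\,\beta(x,y)+\eta^2Q(y).
\]
If $Q(x)$, $\beta(x,y)$ and $Q(y)$ were linearly independent, then
$(\xi^2,2\xi\eta,\eta^2)$ would be a linear image of $Q(X)$. It would
thus be infinitely divisible, contrary to Theorem \ref{T:flat}. So Lemma
\ref{L:lines} applies, and it gives iii).

Now suppose that iii) holds. If $k\le2$, then i) follows from Theorem
\ref{T:pairs}. Otherwise $Q(x)=\ell(x)\Lambda x$, for a linear form
$\ell$ and a linear map $\Lambda:\R^N\to\R^k$. There is nothing to prove
if $\ell(X)=0$ almost surely. So, after rescaling $\ell$ and $\Lambda$,
we may assume that $\xi=\ell(X)$ has variance one. Write
$\Lambda X=\xi a+G$, where $a\in\R^k$ and $G$ is a centered Gaussian
vector independent of $\xi$. Since $G$ is symmetric,
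$Q(X)=\xi^2a+\xi G$ has the same law as $\xi^2a+|\xi|G$. This is the
familiar variance-gamma law of a Brownian motion with drift, evaluated
at the independent gamma time $\xi^2$. It is infinitely divisible by
subordination (see \cite[Theorem 30.1]{Sa}). \fin

\begin{corollary}
Fix $n\ge1$, and let $\mathcal W=\sum_{l=1}^nX^{(l)}X^{(l)\top}$, where
the $X^{(l)}$ are independent centered Gaussian vectors with covariance
$\Sigma$. Identify the entries $\mathcal W_{ab}$ and $\mathcal W_{ba}$.
A set of entries of $\mathcal W$ is jointly infinitely divisible for
every $\Sigma$ if and only if it has at most two elements or it is
contained in one row.
\end{corollary}
\pf The continuous logarithm of the joint characteristic function is $n$
times the one for $n=1$. So, by (\ref{eq:LK}), we may assume that $n=1$.
Distinct monomials $x_ax_b$ are linearly independent, and they have a
common linear factor exactly when they share a variable. The result
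follows from Theorem \ref{T:all}. \fin

\end{document}
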